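\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Complexities of simple modules]{Complexities of simple modules in Rouquier blocks\\ and in blocks of Abelian defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

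\begin{abstract}
We determine the complexity of every simple module in every Rouquier block of a symmetric group, for all characteristics $p$ and all $p$-weights $w$. In particular, periodic simple modules occur in blocks of arbitrarily large defect. For a block with $w<p$ that satisfies James's conjecture, we show that $D^\mu$ has complexity $w$ except when $\mu$ is non-empty, has empty $p$-core, and has only normal nodes of residue $0$. This gives the complexities of all simple modules of $p$-weight $3$ and $4$ when $p\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of a module for a finite group is the rate of growth of its minimal projective resolution. It is $0$ for projective modules and $1$ for periodic ones, and in general it is the dimension of the support variety. For a module in a block of a symmetric group $\sym n$ in characteristic $p$, the complexity is at most the $p$-weight $w$ of the block. It is natural to ask which simple modules $D^\mu$ attain this bound, and how far below it the others lie.

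The answer is known for a few families. These include the completely splittable modules \cite{HN}, the simple hook Specht modules \cite{Lim}, and some modules labelled by two-part partitions \cite{Jiang}. Lim and Wang \cite{LW} and Wang \cite{Wang} showed that $D^{((w-1)p+1,1^{p-1})}$ has complexity $w-1$ for odd $p$. The results on whole blocks are due to Lim and Tan \cite{LimTan}. They proved that the simple modules of a Rouquier block with $w<p$ all have complexity $w$. They also proved that, for $p$ odd and $w=2$, the only simple module of complexity less than $2$ is $D^{(p+1,1^{p-1})}$. In this paper we extend both of their theorems.

We first treat Rouquier blocks with no restriction on $w$ or $p$. Let $s_p(m)$ be the sum of the $p$-adic digits of $m$. For a partition $\sigma$ with $m_i$ parts equal to $i$, put $\|\sigma\|=\sum_i i\,s_p(m_i)$. We prove in Theorem \ref{T:Rouq} that if $\mu$ lies in a Rouquier block and has $p$-quotient $(\mu^0,\dotsc,\mu^{p-1})$, then
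\[
c(D^\mu)=\|\mu^0\|+\dotsb+\|\mu^{p-1}\|.
\]
Thus the hypothesis $w<p$ of \cite{LimTan} is sharp, and the block contains periodic simple modules exactly when $w$ is a power of $p$. The upper bound comes from an inequality, valid in all blocks, which we prove with the Brauer homomorphism. The lower bound uses Turner's decomposition numbers \cite{Turner}, together with the Gelfand--Graev idempotents and semicuspidal modules studied by Kleshchev and Muth \cite{KM} and Evseev and Kleshchev \cite{EK}.

We then turn to arbitrary blocks with $w<p$. Call a non-empty $p$-regular partition \emph{special} if its $p$-core is empty and all its normal nodes have residue $0$. Theorem \ref{T:abelian} states that, if James's conjecture holds for the block, then $D^\mu$ has complexity $w$ if and only if $\mu$ is not special. It also gives the value $w-1$ for special partitions with one normal node. For $p\geq 5$ and $w\leq4$ this determines all the complexities unconditionally; there are two exceptional modules for $w=3$ and four for $w=4$. The proof rests on a positivity property of a Heisenberg operator on the Fock space at a root of unity. We obtain it by adapting the nearby cycles construction of Gaitsgory \cite{Gaitsgory} (see also \cite{GH}) to the cyclic quiver, where the central element in question goes back to Schiffmann \cite{Schiffmann}. The subsequent induction along crystal strings is in the spirit of the work of Heidersdorf and Weissauer on supergroups \cite{HW}.

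This falls short of a formula for all simple modules. James's conjecture is false in general \cite{Williamson}, and we have not been able to remove it from Theorem \ref{T:abelian}. For special partitions with several normal nodes, which first occur when $w=6$, we prove only that the complexity is less than $w$.

Section \ref{S:prelim} collects the results that we quote. Rouquier blocks are the subject of Section \ref{S:Rouq}, and blocks of Abelian defect that of Section \ref{S:abelian}.

\section{Preliminaries}\label{S:prelim}

Let $\F$ be an algebraically closed field of characteristic $p$. Modules are finite-dimensional.

\subsection{Varieties and complexities}
The complexity $c(M)=c_G(M)$ of an $\F G$-module $M$ is the least integer $c\geq0$ such that the terms of its minimal projective resolution satisfy $\dim P_r=O(r^{c-1})$. For an elementary Abelian $p$-group $E$, the rank variety $V_E(M)$ is a closed cone in $V_E=E\otimes_{\F_p}\F$. Write $V_E^+$ for the set of points of $V_E$ lying in no $V_Q$ with $Q<E$.

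\begin{thm}[{\cite[Chapter 5]{Benson}}]\label{T:var}\hfill
\begin{enumerate}
\item $c_G(M)$ is the maximum of $\dim V_E(M)$ over the elementary Abelian $p$-subgroups $E$ of $G$. It is $0$ if and only if $M$ is projective.
\item $V_E(M\oplus N)=V_E(M)\cup V_E(N)$. If $Q\leq E$, then $V_Q(M)=V_E(M)\cap V_Q$, and a module induced from $Q$ has variety contained in $V_Q$.
\item $c(M\boxtimes N)=c(M)+c(N)$ for non-zero $M$ and $N$.
\end{enumerate}
\end{thm}

\subsection{Partitions and blocks}
Let $B_{\rho,w}$ be the block with $p$-core $\rho$ and $p$-weight $w$. When $\rho$ is fixed, $\bb_w\in\F\sym{|\rho|+pw}$ denotes its idempotent, and $\bb_w=0$ for $w<0$. The $\bb_w$ commute with one another under the standard embeddings of symmetric groups.

\begin{thm}[\cite{Puig}]\label{T:Br}
Let $Q$ be a $p$-subgroup of $\sym{|\rho|+pw}$ with set of fixed points $\Omega$. The image $\Br_Q(\bb_w)$ under the Brauer homomorphism is the idempotent of the block of $\F\sym\Omega$ with $p$-core $\rho$, or $0$ if there is no such block.
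\end{thm}

For $i\in\Z/p\Z$, let $\varepsilon_i(\mu)$ and $\varphi_i(\mu)$ be the numbers of normal and conormal $i$-nodes of $\mu$, and let $\tilde e_i,\tilde f_i$ be the crystal operators \cite{Klesh}. In our convention an addable $i$-node cancels a removable $i$-node below it. The $i$-restriction of $D^\mu$ is non-zero if and only if $\varepsilon_i(\mu)>0$.

We use the usual notation $\alpha_i,\delta,\Lambda_0$ for $\widehat{\mathfrak{sl}}_p$. A partition with residue content $\beta$ has \emph{Lie weight} $\Theta=\Lambda_0-\beta$. Its $p$-weight is $-(\Theta|\Theta)/2$, and $\varphi_i-\varepsilon_i=(\Theta|\alpha_i)$. So if $\varepsilon_i(\nu)=0$ and $\varphi_i(\nu)=a+b$, then the $p$-weight of $\tilde f_i^a\nu$ exceeds that of $\nu$ by $ab$. In this case the $p$-core of $\nu$ has $a+b$ addable $i$-nodes and no removable ones.

The block $B_{\rho,w}$ is a \emph{Rouquier block} if, in an abacus display of $\rho$, the positions of the last beads on any two runners differ by more than $(w-1)p$. We index $p$-quotients in increasing order of these positions. Then $\mu$ is $p$-regular if and only if $\mu^0=\emptyset$. Any two Rouquier blocks of $p$-weight $w$ are joined by a chain of Scopes equivalences \cite{Scopes}. Each of these is a Morita equivalence that matches the two ends of crystal strings and preserves the $p$-quotient so indexed.

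\subsection{The Fock space}
Let $\cF$ be the Fock space of $U_q(\widehat{\mathfrak{sl}}_p)$ over $\Z[q^{\pm1}]$, with the partitions as an orthonormal basis for a bilinear form $\langle\,,\rangle$. On each weight space, $e_i$ is adjoint to $f_i$ up to a power of $q$. For a word $\bi=i_1\dotsm i_m$ put $f_\bi=f_{i_m}\dotsm f_{i_1}$.

The canonical basis of $\cF$ consists of the vectors $G(\mu)=\sum_\lambda d_{\lambda\mu}(q)\lambda$. Here $d_{\mu\mu}=1$, and for $\lambda\neq\mu$ the polynomial $d_{\lambda\mu}$ lies in $q\N[q]$ and vanishes unless $\lambda\lhd\mu$. Let $\{G^*(\mu)\}$ be the dual basis. The $G(\mu)$ with $\mu$ $p$-regular form a basis of the submodule $\cV$ generated by $\emptyset$.

\begin{thm}[\cite{Kashiwara,LT,Uglov}]\label{T:global}
The vector $f_i^{(a)}G(\nu)$ is a combination of vectors $G(\lambda)$ with $\varepsilon_i(\lambda)\geq\varepsilon_i(\nu)+a$. If $\varepsilon_i(\nu)=0$ and $a\leq\varphi_i(\nu)$, it equals $G(\tilde f_i^a\nu)$ modulo those with $\varepsilon_i(\lambda)>a$. In particular, $e_iG^*(\mu)=0$ if $\varepsilon_i(\mu)=0$.
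\end{thm}

\begin{thm}[\cite{KMS,LT}]\label{T:Heis}
There are operators $\sH_k$ $(k\in\Z\setminus\{0\})$ on $\cF$ that commute with all $e_i$ and $f_i$, preserve $p$-cores, lower the $p$-weight by $k$, and have the following properties. For a partition $\tau$, write $\sH_{\pm\tau}=\prod_j\sH_{\pm\tau_j}$.
\begin{enumerate}
\item $\sH_k$ is adjoint to $\sH_{-k}$. For $k>0$ we have $[\sH_k,\sH_{-k}]=\theta_k:=k\sum_{r=0}^{p-1}q^{-2rk}$, and all other pairs commute.
\item $\sH:=\sH_{-1}$ is given by $\sH\lambda=\sum(-q)^{-\mathrm{leg}(\mu/\lambda)}\mu$, summed over the $\mu$ obtained from $\lambda$ by adding a rim $p$-hook.
\item Over $\mathbb Q(q)$, the common kernel of the $\sH_k$ with $k>0$ is $\cV$, and the common kernel of the $e_i$ is spanned by the vectors $\sH_{-\tau}\emptyset$. These vectors stay linearly independent when $q$ is specialised to any non-zero complex number.
\end{enumerate}
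\end{thm}

\subsection{Gradings}\label{SS:grade}
Let $R_\beta$ be the KLR algebra of $\widehat{\mathfrak{sl}}_p$, with idempotents $1_\bi$ indexed by the words of content $\beta$. For an $R_\beta$-module $L$, the rule $f_\bi\mapsto\dim1_\bi L$ defines a linear functional on the $\beta$-component of $U(\mathfrak n^-)$ \cite{KL}. We use the following facts from \cite{BK1,BK2,BKW}, stated for $p$-regular labels.

The block of content $\beta$ is a graded quotient of $R_\beta$. The transposition $(r,r+1)$ is expressed by a formula that involves only the $r$th and $(r+1)$st strands and does not otherwise depend on $r$. So graded $R_\beta$-modules are modules for a symmetric group, compatibly with parabolic restriction and outer tensor products.

The Specht modules are graded, with $\dim_q1_\bi S^\lambda=\langle f_\bi\emptyset,\lambda\rangle$. The simple module $D^\mu$ is graded self-dual and is an unshifted composition factor of $S^\mu$. The graded decomposition matrix $\mathbf D$ is the product of $(d_{\lambda\mu}(q))$ with a unitriangular matrix over $\N[q^{\pm1}]$, and the graded Cartan matrix is $\mathbf D^{\mathrm T}\mathbf D$.

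We say that \emph{James's conjecture holds} for a block if $[S^\lambda:D^\mu]=d_{\lambda\mu}(1)$ throughout it. In that case $\mathbf D=(d_{\lambda\mu}(q))$. This is known when $w<p$ and $w\leq4$ \cite{Richards,F3,F4}.

\section{Rouquier blocks}\label{S:Rouq}

We begin with an upper bound that holds in every block, and then show that it is attained by the simple modules of Rouquier blocks.

\begin{Def}
Let $M\neq0$ lie in $B_{\rho,w}$. The \emph{chain length} $\ell(M)$ is the largest $s$ for which there are integers $w=w_0>w_1>\dotsb>w_s\geq0$ with $\bb_{w_0}\bb_{w_1}\dotsm\bb_{w_s}M\neq0$.
\end{Def}

\begin{lem}\label{L:Br}
Let $M$ lie in $B_{\rho,w}$, and let $Q$ be an elementary Abelian $p$-subgroup that stabilises the set of the last $pk$ letters and fixes none of them. Then $V_Q((1-\bb_{w-k})M)$ does not meet $V_Q^+$.
\end{lem}

\begin{proof}
The idempotents $\bb_w$ and $\bb_{w-k}$ commute with $Q$. The image of $Q$ in $\sym{|\rho|+p(w-k)}$ has the same fixed points as $Q$, so $\Br_Q(\bb_w)=\Br_Q(\bb_{w-k})$ by Theorem \ref{T:Br}. (If $k>w$, both are $0$.) Hence the idempotent $x=\bb_w(1-\bb_{w-k})$ is a sum of relative traces from proper subgroups of $Q$. By Higman's criterion, $xM$ is a summand of a direct sum of modules induced from such subgroups. Now apply Theorem \ref{T:var}(2).
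\end{proof}

\begin{prop}\label{P:upper}
For every non-zero module $M$ lying in $B_{\rho,w}$, we have $c(M)\leq\ell(M)\leq w$.
\end{prop}

\begin{proof}
The second inequality is clear. For the first we use induction on $w$, and may assume that $d=c(M)>0$. Choose $E$ and an irreducible closed cone $Z\subseteq V_E(M)$ of dimension $d$. For an irreducible closed cone $Y\subseteq V_E$, let $Q(Y)$ be the least subgroup $Q$ with $Y\subseteq V_Q$. Then $Y\cap V^+_{Q(Y)}$ is dense in $Y$. We may assume that $E=Q(Z)$. Fix a non-trivial orbit $X$ of $E$.

Consider the pairs $(Y,t)$ in which $Y\subseteq Z$ is an irreducible closed cone with $\dim Y\geq d-t+1$, and $Q(Y)$ acts non-trivially on $X$ with at least $t$ orbits. One such pair is $(Z,1)$. Choose one with $t$ maximal, and put $Q=Q(Y)$. As $E$ is Abelian, $Q$ has $u\geq t$ orbits on $X$, all of the same size $pk$. After conjugation, these are consecutive intervals of letters, the last of which ends with the last letter. Put
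\[
N=\bb_w\bb_{w-k}\dotsm\bb_{w-uk}M .
\]
By Lemma \ref{L:Br} we have $Y\cap V_Q^+\subseteq V_Q(N)$, so $Y\subseteq V_Q(N)$ and $N\neq0$.

Let $K$ be the kernel of the action of $Q$ on $X$, and let $Q_1$ be a maximal subgroup of $Q$ containing $K$. The hyperplane section $Y\cap V_{Q_1}$ has an irreducible component $Y'$ of dimension at least $d-t$. Since $Q/K$ acts semiregularly on $X$, the group $Q(Y')\leq Q_1$ has more than $t$ orbits on $X$. By the maximality of $t$ it acts trivially on $X$, so that $Y'\subseteq V_K(N)$.

Now $K$ lies in the symmetric group on the complement of $X$, and $N$ is a module for this group lying in $B_{\rho,w-uk}$. As such it has complexity at least $d-t$, and hence chain length at least $d-t$ by induction. Concatenating chains gives $\ell(M)\geq u+d-t\geq d$.
\end{proof}

For the rest of this section fix $w\geq1$ and a $p$-core $\rho$ displayed with $n_j$ beads on runner $j$, where $n_j-n_{j-1}\geq w$ for $1\leq j<p$ and $p\mid\sum_jn_j$. Then $B_{\rho,k}$ is a Rouquier block for every $k\leq w$. For $1\leq j<p$ put
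\[
\sF_{j,k}=f_j^{(k)}f_{j+1}^{(k)}\dotsm f_{p-1}^{(k)}\,f_{j-1}^{(k)}\dotsm f_1^{(k)}f_0^{(k)} .
\]
A \emph{coloured composition} of $k$ is a sequence $\bk=((j_1,k_1),\dotsc,(j_s,k_s))$ with $1\leq j_a<p$, $k_a>0$ and $\sum k_a=k$. Write $\bk^j$ for the sequence of its parts of colour $j$, and put $\sF_\bk=\sF_{j_s,k_s}\dotsm\sF_{j_1,k_1}$. Let $\Delta(\sigma)$ and $L(\sigma)$ be the Weyl module and the simple module of highest weight $\sigma$ for $GL_w(\F)$. Subscripts denote weight spaces, and $\sigma'$ is the conjugate of $\sigma$.

\begin{thm}\label{T:known}
Consider partitions with $p$-core $\rho$ and $p$-weight at most $w$, and let $\mu$ and $\nu$ be $p$-regular.
\begin{enumerate}
\item \textup{(\cite{CT}; see also \cite{LM})} Identify $\lambda$ with the product of Schur functions $\prod_j\mathrm s_{\lambda^j}(X_j)$. In this range $\sF_{j,k}$ acts as multiplication by $\sum_tq^t\,\mathrm h_t(X_{j-1})\mathrm e_{k-t}(X_j)$. Moreover $G(\mu)$ is obtained from $\prod_{j\geq1}\mathrm s_{\mu^j}(X_j)$ by substituting this element for $\mathrm e_k(X_j)$. Consequently
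\[
\sF_\bk\,\rho=\sum_\nu\Bigl(\prod_{j\geq1}\dim\Delta((\nu^j)')_{\bk^j}\Bigr)G(\nu).
\]
\item \textup{(\cite[Theorem 132]{Turner})} $[S^\lambda:D^\mu]=\sum_\nu d_{\lambda\nu}(1)\prod_{j\geq1}[\Delta((\nu^j)'):L((\mu^j)')]$.
\end{enumerate}
\end{thm}

The block $B_{\rho,0}$ is a matrix algebra. So for a graded module $M$ in $B_{\rho,k}$ we may write $\bb_0M=D^\rho\boxtimes\overline M$, where $\overline M$ is a graded $R_{k\delta}$-module. If $k=k_1+\dotsb+k_s$, then
\[
\bb_0\bb_{k_1}\bb_{k_1+k_2}\dotsm\bb_kM=D^\rho\boxtimes\Res_{k_1,\dotsc,k_s}\overline M,
\]
where $\Res_{k_1,\dotsc,k_s}$ is parabolic restriction to $R_{k_1\delta}\otimes\dotsb\otimes R_{k_s\delta}$.

Let $\bg(j,k)$ be the word with $f_{\bg(j,k)}=([k]_q!)^p\,\sF_{j,k}$. Each residue occurs in it in a single run of length $k$. So $1_{\bg(j,k)}R_{k\delta}1_{\bg(j,k)}$ is a tensor product of $p$ nil-Hecke algebras. Let $\gamma_{j,k}$ be the tensor product of their standard primitive idempotents, and put $\gamma_\bk=\gamma_{j_1,k_1}\otimes\dotsb\otimes\gamma_{j_s,k_s}$. These are the Gelfand--Graev idempotents of \cite{KM,EK}. The graded dimension of $\gamma_\bk\overline{S^\lambda}$ is $\langle\sF_\bk\rho,\lambda\rangle$, up to a shift that depends only on $(k_1,\dotsc,k_s)$. We suppress this shift.

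\begin{lem}\label{L:char}
Let $D^\mu$ lie in $B_{\rho,k}$, where $k\leq w$. Then $\gamma_\bk\overline{D^\mu}$ is concentrated in degree $0$ and has dimension $\prod_{j\geq1}\dim L((\mu^j)')_{\bk^j}$. In particular, $\bb_0$ kills no non-zero module in $B_{\rho,k}$.
\end{lem}

\begin{proof}
By Theorem \ref{T:known}, the stated dimensions give the correct value of $\dim\gamma_\bk\overline{S^\lambda}$ for every $\lambda$. They are therefore correct, as the decomposition matrix is unitriangular. By Theorem \ref{T:known}(1), the space $\gamma_\bk\overline{S^\mu}$ has no negative degrees, and so neither has $\gamma_\bk\overline{D^\mu}$. The graded dimension of the latter is invariant under $q\mapsto q^{-1}$ by self-duality, so it is constant.
\end{proof}

The next lemma is a form of the theory of semicuspidal modules in \cite{KM,EK}. We include a short proof.

\begin{lem}\label{L:detect}
Let $M$ be a graded module in $B_{\rho,k}$, where $k\leq w$, and let $L_1\boxtimes\dotsb\boxtimes L_s$ be a composition factor of $\Res_{k_1,\dotsc,k_s}\overline M$. Then for each $a$ there is a coloured composition $\bk$ of $k_a$ with $\gamma_\bk L_a\neq0$.
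\end{lem}

\begin{proof}
Call a root \emph{bad} if it has the form $\alpha+r\delta$, where $r\geq0$ and $\alpha$ is a positive root in the span of $\alpha_1,\dotsc,\alpha_{p-1}$. Call a word bad if the content of one of its initial segments is a bad root.

Let $\Theta$ be the Lie weight of $\rho$, so that $(\Theta|\alpha_j)=n_{j-1}-n_j\leq-w$ for $j\neq0$. Suppose that $h+m\leq w$ and that $\beta=\alpha+r\delta\leq m\delta$ is bad. A partition of Lie weight $\Theta-h\delta-\beta$ would have $p$-weight $h+(\Theta|\beta)-1\leq h+r-w-1<0$. So if $\bi$ is a bad word of content $m\delta$, then $f_\bi$ kills all partitions with $p$-core $\rho$ and $p$-weight $h$. Every word of $M$ is a word of a Specht module, and therefore $L_a$ has no bad words.

Put $m=k_a$ and $q=1$. Let $U$ be the $m\delta$-component of $U(\mathfrak n^-)$, and let $J\subseteq U$ be spanned by the $f_\bi$ with $\bi$ bad. Take a PBW basis in which the root vectors of bad roots are on the right. A basis monomial in $U$ that involves a real root must involve a bad one, because the finite parts of its roots sum to zero. Such a monomial lies in $J$. Imaginary roots have multiplicity $p-1$, so $\dim U/J$ is at most the number of $(p-1)$-multipartitions of $m$.

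On the other hand $J\rho=0$, and by Theorem \ref{T:known}(1) the vectors $\sF_\bk\rho$ span a space of exactly this dimension. Hence the $\sF_\bk$ span $U/J$. The character of $L_a$ is a non-zero functional on $U/J$, so it is non-zero on some $\sF_\bk$.
\end{proof}

\begin{cor}\label{C:ell}
Let $D^\mu$ lie in $B_{\rho,k}$, where $k\leq w$. The largest number of parts of a coloured composition $\bk$ with $\gamma_\bk\overline{D^\mu}\neq0$ is $\ell(D^\mu)$, and this equals $\sum_j\|\mu^j\|$. The maximum is attained by some $\bk$ whose parts are all powers of $p$.
\end{cor}

\begin{proof}
By Lemma \ref{L:char}, a longest chain for $D^\mu$ ends at $0$. So the first assertion follows from Lemma \ref{L:detect}.

Write $(\mu^j)'=\sum_rp^r\sigma_r$ with each $\sigma_r$ $p$-restricted. Then $\sum_r|\sigma_r|=\|\mu^j\|$. By Steinberg's tensor product theorem, $L((\mu^j)')$ is the tensor product of the $r$th Frobenius twists of the $L(\sigma_r)$. A weight of $L(\sigma_r)$ has at most $|\sigma_r|$ non-zero entries, and $(1^{|\sigma_r|})$ is a weight because $\sigma_r$ is $p$-restricted \cite[\S6.4]{Green}. So a weight of $L((\mu^j)')$ has at most $\|\mu^j\|$ non-zero entries. Equality is attained by a weight having $|\sigma_r|$ entries equal to $p^r$ for each $r$. Now apply Lemma \ref{L:char}.
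\end{proof}

\begin{lem}\label{L:positive}
The algebra $\gamma_{j,k}R_{k\delta}\gamma_{j,k}$ is non-negatively graded, with degree zero part $\F$. If $j\neq j'$, then $\gamma_{j',k}R_{k\delta}\gamma_{j,k}$ lies in positive degrees.
\end{lem}

\begin{proof}
The first algebra is a tensor product of rings of symmetric polynomials. Put $\bg=\bg(j,k)$ and $\bg'=\bg(j',k)$. By the basis theorem for KLR algebras, $1_{\bg'}R_{k\delta}1_\bg$ is free of rank one over $1_\bg R_{k\delta}1_\bg$, on the element that permutes the runs. The degree of this element is $k^2$ times the number of pairs of adjacent residues that occur in opposite orders in $\bg$ and $\bg'$. This number is positive, since $j$ is the only residue that follows both its neighbours in $\bg$. The graded dimensions of $\gamma_{j',k}R_{k\delta}\gamma_{j,k}$ and $\gamma_{j,k}R_{k\delta}\gamma_{j,k}$ differ by the same shift.
\end{proof}

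\begin{lem}\label{L:nonproj}
Let $k\leq w$ be a power of $p$, and let $L$ be a graded simple $R_{k\delta}$-module with $\gamma_{j,k}L\neq0$. Then $L$ is not projective as an $\F\sym{pk}$-module.
\end{lem}

\begin{proof}
By Lemma \ref{L:positive}, these conditions determine $L$ up to shift. Let $D=D^\mu$, where $\mu$ has $p$-core $\rho$, $\mu^j=(1^k)$, and all other components empty. The module $L((k))$ is a Frobenius twist of the natural module. So by Lemma \ref{L:char}, the space $\gamma_\bk\overline D$ is one-dimensional for $\bk=((j,k))$ and zero for all other $\bk$. By Lemma \ref{L:detect}, $\overline D$ is simple, and hence isomorphic to $L$ up to shift. Also $\ell(D)=1$.

As $D$ is not projective, $V_Q(D)$ meets $V_Q^+$ for some $Q\neq1$. We may assume that $Q$ moves exactly the last $pm$ letters. By Lemma \ref{L:Br}, the module $\bb_{k-m}D$ is not projective over $Q$, and in particular is non-zero. Since $\ell(D)=1$, Lemma \ref{L:char} forces $m=k$. Thus $D^\rho\boxtimes L$ is not projective over $Q$, which acts only on the second factor.
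\end{proof}

\begin{thm}\label{T:Rouq}
Let $p$ be any prime, and let $D^\mu$ lie in a Rouquier block of any $p$-weight $w$. Then
\[
c(D^\mu)=\sum_{j=1}^{p-1}\|\mu^j\|.
\]
\end{thm}

\begin{proof}
By Scopes equivalence we may assume that $w\geq 1$ and that the $p$-core is $\rho$. Put $s=\sum_j\|\mu^j\|$. By Proposition \ref{P:upper} and Corollary \ref{C:ell}, we have $c(D^\mu)\leq s$.

Corollary \ref{C:ell} also gives powers $k_1,\dotsc,k_s$ of $p$ with sum $w$ such that $N=\Res_{k_1,\dotsc,k_s}\overline{D^\mu}$ is non-zero. Let $A=R_{k_1\delta}\otimes\dotsb\otimes R_{k_s\delta}$, and let $\gamma$ be the sum of the orthogonal idempotents $\gamma_\bk$ over all colourings $\bk$ of $(k_1,\dotsc,k_s)$. Let $L_1\boxtimes\dotsb\boxtimes L_s$ be any composition factor of $N$. In Lemma \ref{L:detect}, the coloured composition attached to each $L_a$ must have a single part, by the maximality of $s$. So $\gamma$ kills no composition factor of $N$.

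By Lemma \ref{L:char}, the space $\gamma N$ lies in a single degree. By Lemma \ref{L:positive}, the algebra $\gamma A\gamma$ therefore acts on it through a product of copies of $\F$, and $\gamma N$ is semisimple. It follows that $N$ is semisimple. Indeed, let $N_1$ be a submodule and let $W$ be a $\gamma A\gamma$-complement to $\gamma N_1$ in $\gamma N$. Then $\gamma$ kills both $N_1\cap AW$ and $N/(N_1+AW)$, so both are zero.

Hence $L_1\boxtimes\dotsb\boxtimes L_s$ is a direct summand of the restriction of $D^\mu$ to $\sym{pk_1}\times\dotsb\times\sym{pk_s}$. No $L_a$ is projective, by Lemma \ref{L:nonproj}. So $c(D^\mu)\geq s$ by Theorem \ref{T:var}.
\end{proof}

\begin{cor}
Let $B$ be a Rouquier block of $p$-weight $w\geq1$.
\begin{enumerate}
\item A simple module $D^\mu$ in $B$ has complexity $w$ if and only if every $\mu^j$ is $p$-regular.
\item The complexities of the simple modules in $B$ are exactly the integers $c$ with $s_p(w)\leq c\leq w$ and $c\equiv w\pmod{p-1}$.
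\item If $w$ is a power of $p$, then $B$ has exactly $p-1$ periodic simple modules. Otherwise it has none.
\end{enumerate}
\end{cor}

\begin{proof}
We have $s_p(m)\leq m$, with equality exactly when $m<p$. This gives (1). The values taken by $\sum_j\|\mu^j\|$ are the numbers of terms in the expressions of $w$ as a sum of powers of $p$, which gives (2). The value is $1$ exactly when $w$ is a power of $p$ and one component $\mu^j$ is $(1^w)$, which gives (3).
\end{proof}

For example, when $p=2$ the module $D^{(2^r+1,\,2^r,\,\dotsc,\,3,\,2)}$ has $2$-weight $2^r$ and is periodic.

\section{Blocks of Abelian defect}\label{S:abelian}

In this section $p$ is odd. Put $v=-q$ and $[m]=(v^m-v^{-m})/(v-v^{-1})$. Let $\zeta=-\exp(\pi\sqrt{-1}/p)$, and use a subscript $\zeta$ for specialisation at $q=\zeta$. At $\zeta$ we have $[m]=[p-m]>0$ for $0<m<p$, and $[p]=0$. The polynomial $\theta_k$ has a simple zero at $\zeta$ if $p\nmid k$, and does not vanish there otherwise.

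\begin{Def}
For a $p$-regular partition $\mu$ with $p$-core $\rho$ and $p$-weight $w$, let $\omega(\mu)$ be the value at $\zeta$ of $\langle\sH^w\rho,G^*(\mu)\rangle$.
\end{Def}

The key to this section is the following combinatorial statement, which holds for every $w$. Its proof is postponed until after its applications.

\begin{prop}\label{P:key}
If $\mu$ is $p$-regular and not special, then $\omega(\mu)>0$.
\end{prop}

Let $\Pi$ be the orthogonal projection of $\cF$ onto $\cV$, over $\mathbb Q(q)$. By Theorem \ref{T:Heis},
\begin{equation}\label{E:proj}
\Pi=\sum_{\tau=(1^{m_1}2^{m_2}\dotsm)}\Bigl(\prod_k\frac{(-1)^{m_k}}{m_k!\,\theta_k^{m_k}}\Bigr)\sH_{-\tau}\sH_\tau .
\end{equation}

\begin{lem}\label{L:pole}
Suppose that James's conjecture holds for the block of $D^\mu$. Then $\Pi G^*(\mu)$ has a pole of order at most $c(D^\mu)$ at $\zeta$.
\end{lem}

\begin{proof}
The graded Cartan matrix $C$ has entries $\langle G(\lambda),G(\nu)\rangle$. If $\Pi G^*(\mu)=\sum_\nu a_\nu G(\nu)$, then $(a_\nu)$ is the column of $C^{-1}$ indexed by $\mu$.

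The matrix $C$ has entries in $\N[q]$ and is the identity modulo $q$. So the basic algebra of the block is non-negatively graded, with semisimple degree zero part. The $r$th term $P_r$ of the minimal graded projective resolution of $D^\mu$ is therefore generated in degrees at least $r$. Let $m_{r,\nu}\in q^r\N[q]$ be the graded multiplicity in $P_r$ of the projective cover of $D^\nu$. Then $a_\nu=\sum_r(-1)^rm_{r,\nu}$ as power series. With $c=c(D^\mu)$ we have $m_{r,\nu}(1)=O(r^{c-1})$. If $c\geq 1$, this gives $|a_\nu(x\zeta)|=O((1-x)^{-c})$ as $x\to1^-$. If $c=0$, the sum is finite.
\end{proof}

\begin{thm}\label{T:abelian}
Let $D^\mu$ lie in a block of $p$-weight $w<p$ for which James's conjecture holds.
\begin{enumerate}
\item If $\mu$ is not special, then $c(D^\mu)=w$.
\item If $\mu$ is special, then $c(D^\mu)\leq w-1$. Equality holds if $\mu$ has only one normal node, which is always the case when $w\leq5$.
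\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ be the $p$-core of $\mu$. Put $\xi=G^*(\mu)$ and $\xi_k=\sH_1^k\xi$.

(1) By adjointness, $\xi_w=\omega(\mu)\rho$ at $\zeta$. Proposition \ref{P:key} shows that $\omega(\mu)\neq0$, and hence also that $\sH^w\rho\neq0$ at $\zeta$. So when \eqref{E:proj} is applied to $\xi$, the term $\tau=(1^w)$ has a pole of order $w$. Every other non-zero term has fewer than $w$ parts, and so a pole of smaller order. Now apply Lemma \ref{L:pole} and Proposition \ref{P:upper}.

(2) For the upper bound we argue as in \cite{Hemmer,LimTan}. The restriction of $D^\mu$ to $\sym{pw-1}$ lies in the block of Lie weight $\Lambda_0-w\delta+\alpha_0$, which has $p$-weight $w-2$. Let $E$ be generated by $w$ disjoint $p$-cycles; it is a Sylow $p$-subgroup. If $c(D^\mu)=w$, then $V_E(D^\mu)=V_E$. The restriction to $E\cap\sym{pw-1}$ would then have complexity $w-1>w-2$, which is impossible.

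If $\varepsilon_0(\mu)=a$, then $\varphi_0(\mu)=a+1$ and $w\geq a(a+1)$. So $a=1$ when $w\leq5$. Suppose now that $a=1$. The partition $\nu=\tilde e_0\mu$ has $p$-core $\kappa=(p,1^{p-1})$, so $\omega(\nu)>0$. The partition $\sigma=\tilde f_0\kappa=(p+1,1^{p-1})$ is special, and $G(\sigma)=f_0\kappa$.

By Theorem \ref{T:global}, the $e_i$ with $i\neq0$ kill $\xi$, and hence every $\xi_k$. Also $e_0\xi_{w-1}=0$ for reasons of weight. By Theorem \ref{T:Heis}(3), we get $\xi_{w-1}=g\,\sH\emptyset$ for some $g\in\Z[q^{\pm1}]$, and so $\xi_w=g\theta_1\emptyset$. Only $\tau=(1^w)$, $(1^{w-1})$ and $(2,1^{w-2})$ can contribute a pole of order $w-1$ or more to $\Pi\xi$. Hence $\theta_1^{w-1}\Pi\xi$ is regular at $\zeta$, with value
\[
(-1)^{w-1}g(\zeta)\Bigl(\frac1{(w-1)!}-\frac1{w!}\Bigr)\sH^w\emptyset+g'\,\sH_{-2}\sH^{w-2}\emptyset
\]
for some $g'\in\mathbb C$. By Theorem \ref{T:Heis}(3) and Lemma \ref{L:pole}, it remains to prove that $g(\zeta)\neq0$.

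Put $h=\langle\xi_{w-2},G(\sigma)\rangle=\langle\xi,f_0\sH^{w-2}\kappa\rangle$. By Theorem \ref{T:global}, $h(\zeta)=\omega(\nu)$. The vector $\eta=\xi_{w-2}-hG^*(\sigma)$ is killed by the $e_i$ with $i\neq0$. It is orthogonal to $f_0\kappa$, and $\kappa$ spans its weight space, so it is killed by $e_0$ as well. Hence $\eta=x\sH^2\emptyset+y\sH_{-2}\emptyset$ with $x$ and $y$ regular at $\zeta$. So $\sH_1\eta=2x\theta_1\sH\emptyset$ vanishes at $\zeta$, and there
\[
\langle\xi_{w-1},(1^p)\rangle=\omega(\nu)\,\langle G^*(\sigma),\sH(1^p)\rangle=\omega(\nu)\neq0 .
\]
For the second equality, note that $G^*(\sigma)$ is $\sigma$ plus more dominant terms, while $\sH(1^p)$ is $\sigma$ plus terms whose first part is at most $p$. Thus $g(\zeta)\neq0$.
\end{proof}

\begin{cor}\label{C:34}
Let $p\geq5$, and let $\mu$ be $p$-regular of $p$-weight $w\in\{3,4\}$. Then $c(D^\mu)=w$, except that $c(D^\mu)=w-1$ for the following partitions:
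\begin{align*}
w=3:&\quad(2p+1,1^{p-1}),\quad(p+1,3,2^{p-2});\\
w=4:&\quad(3p+1,1^{p-1}),\quad(2p+1,3,2^{p-2}),\quad((p+2)^2,2^{p-2}),\quad(p+1,4^2,3^{p-3}).
\end{align*}
\end{cor}

\begin{proof}
James's conjecture holds here, so we need only list the special partitions with one normal node. Write $\mu=(l_1^{a_1},\dotsc,l_k^{a_k})$ with $l_1>\dotsb>l_k>0$. It has one normal node exactly when $l_j-l_{j+1}+a_j+a_{j+1}\equiv0\pmod p$ for all $j<k$. Its conormal nodes are then the two lowest addable nodes, and it is special exactly when both have residue $0$. Together these conditions say that the number of rows is divisible by $p$ and that
\[
l_j\equiv-a_j-2(a_{j+1}+\dotsb+a_k)\pmod p\qquad(1\leq j\leq k).
\]

Suppose that $|\mu|\leq4p$. Then $l_k\leq3$ and $a_k=p-l_k$. If there were $2p$ or more rows, we would have $l_k=1$ and $l_{k-1}\geq3$, whence $|\mu|>4p$. So there are $p$ rows, of which $l_k$ are longer than $l_k$. Solving the congruences for these one, two or three rows gives the list.
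\end{proof}

We now prove Proposition \ref{P:key}. An acyclic orientation $o$ of the cycle with vertices $\Z/p\Z$ determines a product $f_o$ of all the $f_i$, each taken once, in which the tail of each arrow acts before its head. Let $n(o)$ be the number of arrows of the form $i\to i+1$, and put $z=\sum_o[n(o)]f_o$.

\begin{prop}\label{P:nearby}
The operator $\sH$ preserves $\cV_\zeta$ and acts on it as $z$. Its matrix in the basis $\{G(\mu)\}$ of $\cV_\zeta$ has non-negative real entries.
\end{prop}

\begin{proof}
Let $E_\beta$ be the space of all representations of dimension vector $\beta$ of the cyclic quiver with $p$ vertices, over the algebraic closure of a finite field. Let $*$ be Lusztig's induction product of equivariant \'etale complexes, normalised to commute with duality and to preserve purity of weight $0$. It consists of a smooth pull-back and descent to the variety of pairs (representation, subrepresentation), followed by a proper push-forward.

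The intersection complexes of the nilpotent orbits form a basis $\mathcal B$ of the Hall algebra $\mathbf H$ over $\Z[q^{\pm1}]$, whose product is given by $*$. A subset of $\mathcal B$ is the canonical basis of the subalgebra $U^-$ generated by the $f_i^{(a)}$ \cite{Lusztig}. Applying this subset to $\emptyset$ gives each $p$-regular $G(\mu)$ once, and otherwise gives zero \cite{GL}.

An equivariant mixed complex $K$ on the nilpotent locus has a class $[K]\in\mathbf H$, additive in triangles. It is defined by giving the class $v^kP$ to a simple perverse sheaf of weight $k$ that is geometrically isomorphic to $P\in\mathcal B$. Since $v=-q$, we have $[K*K']=[K][K']$.

Let $t$ be the function on $E_\beta$ given by the trace of the path once round the cycle. It is additive in short exact sequences and vanishes on nilpotent representations. On $E_\delta=\mathbb A^p$ it is the product of the coordinates. Let $A$ be the constant perverse sheaf of weight $0$ on $E_\delta$, and let $\Psi=\psi_tA$ be its perverse sheaf of nearby cycles. We twist $\psi_t$ so that weights are centred at $0$. The standard description of nearby cycles for a normal crossings divisor shows that the monodromy is unipotent, that its logarithm $N$ satisfies $N^p=0$, and that
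\[
[\Psi]=\sum_{I\neq\emptyset}[\,|I|\,]\,P_I .
\]
Here $I$ runs over sets of arrows, and $P_I\in\mathcal B$ is the constant perverse sheaf on the subspace where the arrows in $I$ vanish. If $I$ is a proper subset, then $P_I$ is the monomial $f_o$ for the corresponding orientation, and $|I|$ is $n(o)$ or $p-n(o)$. Since $[p]=0$ at $\zeta$, the class $[\Psi]$ specialises to $z$.

Let $P\in\mathcal B$. Nearby cycles commute with external product by $P$, smooth pull-back and proper push-forward. So, compatibly with monodromy,
\[
\Psi*P\cong\psi_t(A*P)\qquad\text{and}\qquad P*\Psi\cong\psi_t(P*A).
\]
A representation with $t\neq0$ in the support of $A*P$ or of $P*A$ is uniquely the direct sum of a nilpotent representation and a representation of dimension $\delta$ with all arrows invertible. So over $t\neq0$ the two proper maps are injective on the relevant supports, and have the same image. Hence $A*P$ and $P*A$ both restrict there to the intersection complex of this image, which is perverse and pure of weight $0$.

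This has two consequences. First, $[\Psi]$ is central in $\mathbf H$. Second, by Gabber's theorem \cite[\S5.1]{BB}, the weight filtration of the perverse sheaf $\Psi*P$ is its monodromy filtration. As $N^p=0$, the Lefschetz decomposition of the associated graded object gives
\[
[\Psi]\,P\in\sum_{P'\in\mathcal B}\ \sum_{m=1}^p\N\,[m]\,P' .
\]
Therefore $z$ is central in $U^-_\zeta$ and acts on $\cV_\zeta$ by a non-negative matrix.

It remains to compare $z$ with $\sH$. We have $f_o\emptyset=0$ unless $0$ is the only source of $o$. In that case $o$ has a unique sink $j$, and $f_o=\sF_{j,1}$ and $[n(o)]=[j]$ at $\zeta$. For $0\leq r\leq p-2$ we have
\[
\sF_{p-1-r,1}\,\emptyset=(p-r,1^r)-v\,(p-r-1,1^{r+1}).
\]
Using $[r+1]-v[r]=v^{-r}$ and $[p]=0$, we obtain $z\emptyset=\sum_{r=0}^{p-1}v^{-r}(p-r,1^r)=\sH\emptyset$ at $\zeta$. Both $z$ and $\sH$ commute with $U^-_\zeta$, so they agree on $\cV_\zeta=U^-_\zeta\emptyset$.
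\end{proof}

Let $m(\mu)$ be the image of $\mu$ under the Mullineux map, that is, the crystal automorphism induced by $i\mapsto-i$. On $p$-cores it is conjugation.

\begin{lem}\label{L:rules}
Let $\mu$ be $p$-regular.
\begin{enumerate}
\item $\omega(\mu)\geq0$ and $\omega(m(\mu))=\omega(\mu)$.
\item Suppose that $\mu=\tilde f_i^a\nu$ with $\varepsilon_i(\nu)=0$, and let $\kappa$ be the $p$-core of $\nu$. Then $\omega(\mu)\geq\omega(\nu)\,\omega(\tilde f_i^a\kappa)$. If $\varphi_i(\mu)=0$, then $\omega(\mu)=\omega(\nu)$.
\item If $\mu$ lies in a Rouquier block, then $\omega(\mu)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Non-negativity follows from Proposition \ref{P:nearby}. The automorphism $f_i\mapsto f_{-i}$ induces $G(\mu)\mapsto G(m(\mu))$, and it fixes $z$ at $\zeta$ because $[n]=[p-n]$.

(2) Let $k$ be the $p$-weight of $\nu$. We have $G(\tilde f_i^a\kappa)=f_i^{(a)}\kappa$, and so $\sH^kG(\tilde f_i^a\kappa)=f_i^{(a)}\sH^k\kappa$. By Theorem \ref{T:global}, the coefficient of $G(\mu)$ in this vector is $\omega(\nu)$. Now $\tilde f_i^a\kappa$ has the same $p$-core as $\mu$, so the inequality follows from Proposition \ref{P:nearby}. If $\varphi_i(\mu)=0$, then $\tilde f_i^a\kappa$ is the $p$-core of $\mu$, which gives the equality.

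(3) By (2) and Scopes equivalence, we may assume that the $p$-core is the partition $\rho$ of Section \ref{S:Rouq}. Partitions with this $p$-core and $p$-weight less than $w$ have no addable $j$-nodes for $j\neq0$. So $z$ acts on them as $\sum_j[j]\sF_{j,1}$. Theorem \ref{T:known}(1) now expresses $\omega(\mu)$ as a sum of non-negative terms, not all zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
We use induction on the $p$-weight $w$, and then on $|\mu|$. If $w=0$, then $\omega(\mu)=1$. Let $w>0$. Call a residue $i$ \emph{allowed} for a partition unless $i=0$ and the $p$-core is empty.

A special partition has $\varepsilon_0>0$, and $\varepsilon_i=\varphi_i=0$ for $i\neq0$. So a partition with $\varepsilon_i=0<\varphi_i$ for some $i$ is not special. We first note the following.

\smallskip
\noindent$(*)$ \emph{If $\lambda$ is $p$-regular of $p$-weight $w$, and $0<\varepsilon_i(\lambda)\varphi_i(\lambda)<w$ for some allowed $i$, then $\omega(\lambda)>0$.}
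\smallskip

Indeed, apply Lemma \ref{L:rules}(2) to $\lambda$. Both partitions on the right of the inequality have $p$-weight less than $w$. The first is not special by the remark above. The second is not special because $i$ is allowed for it and it has a normal $i$-node.

Since $\mu$ is not special, there is an allowed $i$ with $a=\varepsilon_i(\mu)>0$. Put $b=\varphi_i(\mu)$. If $b=0$, then $\omega(\mu)=\omega(\tilde e_i^a\mu)>0$ by induction on $|\mu|$. If $0<ab<w$, then $(*)$ applies. So we may assume that $ab=w$. Then $\mu=\tilde f_i^a\kappa$, where $\kappa$ is a $p$-core with $a+b$ addable $i$-nodes.

We display partitions by sets of beads in $\Z$, up to translation. For $t=(t_1,\dotsc,t_{p-1})\in\Z^{p-1}$, let $\mu(t)$ be the partition with beads at the positions
\[
rp\quad(r<0\ \text{ or }\ b\leq r<a+b),\qquad rp-s\quad(1\leq s<p,\ r<t_s).
\]
It has $p$-weight $ab$. Call $p\Z$ the \emph{active} runner. Its residue fails to be allowed exactly when every $t_s$ equals $a+1$. The partition $\mu$ is obtained from $\kappa$ by adding its $a$ highest addable $i$-nodes, so $\mu=\mu(t)$ for some $t$ with $t_1=b$. The active runner then has residue $i$.

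Suppose that, for two adjacent runners, the occupied rows of one are among those of the other. Interchanging these runners takes a $p$-regular partition from one end of a crystal string to the other, and so preserves $\omega$ by Lemma \ref{L:rules}(2). This applies to any two adjacent inactive runners. It also applies to the active runner and its left neighbour when $t_1\leq0$ or $t_1\geq a+b$; this interchange replaces $t$ by $(t_2,\dotsc,t_{p-1},t_1+1)$. Hence the following moves preserve $p$-regularity and the value of $\omega(\mu(t))$:
\begin{itemize}
\item permuting the entries of $t$;
\item replacing an entry $\leq1$ by any integer $\leq1$;
\item replacing an entry $\geq a+b$ by any integer $\geq a+b$.
\end{itemize}

\smallskip
\noindent$(**)$ \emph{If $\mu(t)$ is $p$-regular, and $t$ has an entry $b$ and an entry $u\neq b$ with $0<u<a+b$, then $\omega(\mu(t))>0$.}
\smallskip

To see this, permute the entries so that $t_1=u$. For the residue of the active runner, the addable nodes are in the abacus rows $0\leq r<\min(b,u)$ and the removable nodes are in the rows $\max(b,u)\leq r<a+b$. In the Young diagram all the removable nodes lie above the addable ones, so none cancel. Thus $\varphi=\min(b,u)$ and $\varepsilon=a+b-\max(b,u)$, and $0<\varepsilon\varphi<ab$. The residue is allowed, because the entries of $t$ are not all equal. So $(*)$ applies.

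Suppose that $b=1$. By $(**)$ we may assume that every $t_s$ is either $\leq1$ or $\geq a+1$. The moves then let us place all the entries arbitrarily far from one another and from $0$. The resulting partition lies in a Rouquier block, and Lemma \ref{L:rules}(3) applies.

Suppose that $b\geq2$. An entry $\leq0$ can be replaced by $1$, which differs from $b$. So $(**)$ gives $\omega(\mu)>0$ unless
\[
t_s=b\quad\text{or}\quad t_s\geq a+b\qquad\text{for every }s\geq2 .
\]
Next consider $m(\mu)=\tilde f_{-i}^a\kappa'$. The display of $\kappa'$ is the complement of the image of that of $\kappa$ under $x\mapsto(a+b-1)p-1-x$. It follows that $m(\mu)=\mu(t')$, where $t'_1=b$ and $t'_{p+1-s}=a+b+1-t_s$ for $s\geq2$. By Lemma \ref{L:rules}(1), the same argument applied to $t'$ gives $\omega(\mu)>0$ unless
\[
t_s=a+1\quad\text{or}\quad t_s\leq1\qquad\text{for every }s\geq2 .
\]
Since $p\geq3$, there is at least one $s\geq2$. Since $b\geq2$, the two displayed conditions together force $b=a+1$ and $t_s=a+1$ for all $s$. But then $i$ is not allowed, contrary to its choice. Hence $\omega(\mu)>0$.
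\end{proof}

\begin{rem}
James's conjecture enters only through Lemma \ref{L:pole}, and we do not know whether Theorem \ref{T:abelian} holds for all blocks with $w<p$. By Theorem \ref{T:Rouq}, part (1) fails for every $w\geq p$.
\end{rem}

\end{document}
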